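\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,tikz}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Bent ice and Tokuyama formulas for the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the partition functions of all six nested ice models of Brubaker and Schultz in terms of universal characters. We then show that no row-dependent Boltzmann weights on their lattices of types $B$, $C$ and $D$ produce the Casselman-Shalika formula in rank at least three. A different lattice, in which each pair of rows carries a sign, does produce it. This gives a Tokuyama formula with nonnegative polynomial weights for every dominant weight in types $B$, $C$ and $D$, spin weights included.
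\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi$ be a root system with Weyl vector $\rho$, and let $\chi_\mu$ be the irreducible character of highest weight $\mu$. A Tokuyama formula expresses the product
\begin{equation}\label{eq:tok}
\Delta_t(\bx)\,\chi_\mu(\bx),\qquad\text{where}\quad \Delta_t(\bx)=\bx^{\rho}\prod_{\alpha\in\Phi^+}(1+t\bx^{-\alpha}),
\end{equation}
as a sum over patterns, each weighted by a product of local factors. At $t=-1$ the product is the numerator of Weyl's formula, and at $t=0$ it is a shift of the character. At $t=-1/q$ it is, up to normalization, the value of a $p$-adic spherical Whittaker function \cite{cs}. Tokuyama \cite{tokuyama} found such a formula in type $A$, and Hamel and King \cite{hk-sp} found one in type $C$. Both are partition functions of six-vertex models \cite{bbf,ivanov}.

Brubaker and Schultz \cite{bs} looked for analogues in the other classical types. They introduced six families of ice models with nested u-turn bends, together with a family of free-fermionic weights. Their main theorem says that each partition function is divisible by a deformed Weyl denominator, that the quotient has Weyl group symmetry, and that a specialization gives the Weyl character formula. They did not evaluate the quotient. They also observed that it depends on the deformation parameters, so that their partition functions are not of the form \eqref{eq:tok}.

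There has been progress on both points. Hamel and King conjectured evaluations of the corresponding sums over half-turn symmetric alternating sign matrices, and proved one for odd orthogonal groups \cite{hk-six,hk-ht}. Friedberg and Zhang \cite{fz} proved a Tokuyama formula in type $B$, with signs in its weights, by means of metaplectic Eisenstein series. Other identities and models related to type $B$ appear in \cite{reu,bbcg,hk-q,msw}, and Kim and Lee \cite{kl} expand \eqref{eq:tok} in any type over the weights of a tensor product. In type $D$, Chinta and Gunnells \cite{cg} conjectured a formula in terms of Littelmann patterns. We know of no proof of that conjecture, nor of any other Tokuyama formula for $D_n$ with $n$ arbitrary.

This paper evaluates all of the nested models, and then finds lattice models for \eqref{eq:tok} itself. Write $\delta=[n,n-1,\ldots,1]$, and write $\ZZ$ for a partition function. The models are defined in Sections~\ref{sec:models} and~\ref{sec:weights}.

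\begin{maintheorem}\
\begin{enumerate}
\item For each of the six nested families $\fM$ and all Boltzmann weights in the family of \cite{bs}, the quotient $\ZZ(\fM^{\mu+\delta})/\ZZ(\fM^\delta)$ is an explicit monomial times a universal symplectic or orthogonal character, with one argument for each row. (Theorem~\ref{thm:nested})
\item In rank $n\ge3$, no six-vertex weights on the nested lattices of types $B$, $C$ and $D$ have partition function \eqref{eq:tok} with $t\ne-1$, if the weights in the $j$th pair of rows depend only on $x_j$ and $t$. The free-fermion condition is not assumed here. (Theorem~\ref{thm:nogo})
\item For $\Phi$ of type $B_n$, $C_n$ or $D_n$ and every dominant weight $\mu$ of the simply connected group, there is a model $\fS^{\mu+\rho}$, with Boltzmann weights in $\mathbb{Z}_{\ge0}[t,x_j^{\pm1/2}]$, such that
\[
\ZZ(\fS^{\mu+\rho})=\Delta_t(\bx)\,\chi_\mu(\bx).
\]
The parameter $t$ may vary from one pair of rows to the next. (Theorem~\ref{thm:tok}) Moreover:
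\begin{enumerate}
\item At $t=0$ the states of nonzero weight list the weights of the representation, with multiplicity.
\item At $t=-1$ they give the Weyl numerator term by term, unless $\mu$ is a spin weight of type $B$. (Corollary~\ref{cor:spec})
\end{enumerate}
\end{enumerate}
\end{maintheorem}

In part (1), the odd orthogonal evaluation of \cite{hk-ht} is the closest earlier result. In part (3), type $C$ is the known symplectic ice of \cite{hk-sp,ivanov}, type $B$ is a subtraction-free alternative to \cite{fz}, and type $D$ is the principal new case. Our type $D$ formula is indexed differently from the conjecture of \cite{cg}, and we do not prove that conjecture.

The models in part (3) use the $\Gamma$ and $\Delta$ rows of \cite{bbf}, joined in consecutive pairs as in \cite{ivanov}. The new feature is that the order of the two rows in each pair is summed over. It plays the role of the signs in Proctor's orthogonal patterns \cite{proctor}. Our proofs use determinants rather than the Yang-Baxter equation. That free-fermionic partition functions are determinants is a form of the Lindstr\"om-Gessel-Viennot lemma \cite{gv}; see \cite{abpw,hk-ht,naprienko} for related uses.

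\section{Nested ice and signed ice}\label{sec:models}

Call an edge \emph{occupied} if its arrow points up or left, and \emph{empty} otherwise. The six admissible vertices are then described by their occupied edges:
\[
\begin{array}{c|c|c|c|c|c}
a_1&a_2&b_1&b_2&c_1&c_2\\ \hline
\text{none}&\text{all four}&\mathsf{N},\mathsf{S}&\mathsf{W},\mathsf{E}&\mathsf{W},\mathsf{S}&\mathsf{N},\mathsf{E}
\end{array}
\]
The occupied edges form paths that travel down and to the right. In all of the models below, the left and bottom boundary edges are empty. The weight of a state is the product of the weights of its vertices and bends, and the partition function is the sum of the weights of the states.

We first recall the nested models of \cite{bs}. Let $\mu$ be a partition with at most $n$ parts and let $\lambda=\mu+\delta$. The columns are labeled $\lambda_1,\ldots,1$ from left to right, and the top edge of a column is occupied exactly when its label is a part of $\lambda$. A bend joins the right ends of rows $j$ and $\bar j$, and exactly one of these two ends is occupied. The bend has weight $U^{(j)}$ if the occupied end is in row $j$, and weight $D^{(j)}$ otherwise. The families are as follows.
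\begin{itemize}
\item $\fB^\lambda$ has rows $1,\ldots,n,\bar n,\ldots,\bar1$ from top to bottom.
\item $\fB_*^\lambda$ has in addition a central row $0$, whose right end is empty.
\item $\mathfrak{BC}^\lambda$ has rows $1,\ldots,n,\overline{n-1},\ldots,\bar1$. The central row $n$ has no bend, and its right end is occupied.
\item $\fC_*^\lambda$ is $\fB^\lambda$ with a half column $0$ that crosses only the barred rows. The top edge of the half column is empty.
\item $\fC^\lambda$ has both the central row $0$ and the half column $0$, joined at a corner. The two edges at the corner are both empty, with weight $1$, or both occupied, with weight $L$.
\item $\fD^\lambda$ is $\fB^\lambda$ with column $1$ shortened to cross only the barred rows.
\end{itemize}
If $\lambda_n>1$, then $\fD^\lambda$ is the same model as $\fC_*^{\lambda-[1,\ldots,1]}$. So in the family $\fD$ we always take $\mu_n=0$.

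We now define \emph{signed ice}. Use the standard coordinates, in which
\[
\rho_B=[n-\tfrac12,\ldots,\tfrac12],\qquad \rho_C=[n,\ldots,1],\qquad \rho_D=[n-1,\ldots,0].
\]
Let $\mu$ be a dominant weight and put $\ell=\mu+\rho$. The entries of $\ell$ are all integers or all half-integers, and we call $\ell$ \emph{integral} or \emph{half-integral} accordingly. In type $D$ the entry $\ell_n$ may be zero or negative.

The model $\fS^\ell$ has one column for each positive number among $|\ell_1|,|\ell_1|-1,\ldots$, in that order from left to right. The top edge of a column is occupied exactly when its label is one of the $|\ell_p|$. There are $n$ pairs of consecutive rows, numbered from the top, and a bend joins the right ends of the two rows in each pair. A state includes a sign $\epsilon_j=\pm$ for each pair. The upper row of pair $j$ has sign $\epsilon_j$ and the lower row has sign $-\epsilon_j$. One may regard the sign as a label carried by every horizontal edge of the row, so that the model is still local.

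In type $D$, one more vertical line passes through all of the bends, as in Figure~\ref{fig:signed}. Its edges carry labels $\sigma_0,\ldots,\sigma_n\in\{+,-,0\}$, with boundary conditions $\sigma_0=\sgn\ell_n$ and $\sigma_n=+$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.65]
\foreach \x/\lab in {1/3,2/2,3/1}{\draw (\x,-.7)--(\x,3.7) node[above]{$\lab$};}
\draw (.3,3) node[left]{$\epsilon_1$}--(4,3);
\draw (.3,2) node[left]{$-\epsilon_1$}--(4,2);
\draw (.3,1) node[left]{$\epsilon_2$}--(4,1);
\draw (.3,0) node[left]{$-\epsilon_2$}--(4,0);
\draw (4,3) arc (90:-90:.5);
\draw (4,1) arc (90:-90:.5);
\draw[dashed] (4.5,3.7)--(4.5,-.7);
\fill (4.5,2.5) circle (3pt);
\fill (4.5,.5) circle (3pt);
\node[right] at (4.5,3.4){$\sigma_0$};
\node[right] at (4.5,1.5){$\sigma_1$};
\node[right] at (4.5,-.4){$\sigma_2$};
\end{tikzpicture}
\caption{The lattice for signed ice with $n=2$ and $\ell_1=3$. The dashed line is present only in type $D$.}
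\label{fig:signed}
\end{figure}

\section{Boltzmann weights and determinants}\label{sec:weights}

A set of weights is \emph{free-fermionic} if $a_1a_2+b_1b_2=c_1c_2$.

For nested ice, put $\bar{\bar r}=r$, and put $\bar r=r$ if $r$ is central. The weights of \cite{bs}, which we call the \emph{symmetric weights}, are the free-fermionic weights with
\[
a_2^{(r)}=a_1^{(\bar r)},\qquad b_1^{(r)}=b_2^{(\bar r)},\qquad c_2^{(r)}=1
\]
in every row $r$. The $a_1^{(r)}$ and $b_2^{(r)}$ are indeterminates. The bends have $U^{(j)}=1$, with $D^{(j)}=i=\sqrt{-1}$ in the families $\fB$ and $\fC$, and $D^{(j)}=1$ in the others. The corner has $L=a_1^{(0)}-ib_2^{(0)}$.

For signed ice, the weights in pair $j$ depend on $x=x_j$ and $t=t_j$. The two kinds of row have the following free-fermionic weights.
\[
\begin{array}{c|cccccc}
\text{sign of row}&a_1&a_2&b_1&b_2&c_1&c_2\\ \hline
+&1&x&t&x&(1+t)x&1\\
-&1&tx^{-1}&1&x^{-1}&(1+t)x^{-1}&1
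\end{array}
\]
The bend weights are given in Tables~\ref{tab:BC} and~\ref{tab:D}. Configurations that are not listed have weight $0$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}\hline
&$\epsilon=+$, upper&$\epsilon=+$, lower&$\epsilon=-$, lower\\ \hline
Type $C$&$x$&$x^{-1}$&$0$\\
Type $B$, $\ell$ half-integral&$0$&$x^{-1/2}$&$x^{1/2}$\\
Type $B$, $\ell$ integral&$x+t$&$x^{-1}$&$1$\\ \hline
\end{tabular}
\medskip
\caption{Bend weights in types $B$ and $C$. Exactly one row of the pair has its right end occupied, as indicated.}
\label{tab:BC}
\end{table}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
&$\sigma$&$\epsilon$&occupied ends&$\sigma'$&$\ell$ integral&$\ell$ half-integral\\ \hline
I&$\pm$&either&upper&$\sigma\epsilon$&$x^{\epsilon}$&$x^{\epsilon/2}$\\
II&$\pm$&$\sigma$&both&$0$&$1+t$&$0$\\
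III&$0$&either&neither&$\epsilon$&$1$&$0$\\
IV&$0$&$+$&lower&$0$&$tx^{-1}$&$0$\\
IV&$0$&$-$&lower&$0$&$x$&$0$\\ \hline
\end{tabular}
\medskip
\caption{Bend weights in type $D$. The labels above and below the bend are $\sigma$ and $\sigma'$.}
\label{tab:D}
\end{table}

\begin{example*}
In type $D_2$ with $\mu=0$ we have $\ell=[1,0]$, and there are four states. Two have bends III, I and weights $t_1x_2^{\pm1}$. Two have bends IV, III and weights $t_1^2x_1^{-1}$ and $x_1$. The sum is $x_1(1+t_1x_1^{-1}x_2)(1+t_1x_1^{-1}x_2^{-1})$.
\end{example*}

The next lemma is standard. We include the proof because the signs matter. In a rectangular grid, call the top edges \emph{sources} and order them from right to left. Call the right and bottom edges \emph{sinks}. Order the sinks by listing the right edges from top to bottom and then the bottom edges from right to left.

\begin{lemma}\label{le:det}
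Give each vertex of a rectangular grid free-fermionic weights with $a_1=1$, and let the left edges be empty. The partition function with occupied sources $s_1<\cdots<s_n$ and occupied sinks $e_1<\cdots<e_n$ is $\det(G(s_p,e_q))$, where $G(s,e)$ is the partition function of a single path from $s$ to $e$.
\end{lemma}

\begin{proof}
Move a staircase cut across the grid, one vertex at a time, from the top and left boundary to the right and bottom boundary. Order the edges meeting the cut starting from its northeast end, and identify a set of occupied edges with their wedge product in this order. Passing a vertex replaces two consecutive edges $\mathsf N,\mathsf W$ by $\mathsf E,\mathsf S$. Consider the linear map
\[
\mathsf N\mapsto c_2\mathsf E+b_1\mathsf S,\qquad \mathsf W\mapsto b_2\mathsf E+c_1\mathsf S
\]
that fixes the other edges. Since $a_1=1$ and $c_1c_2-b_1b_2=a_2$, the induced map on the exterior algebra has the Boltzmann weights as its matrix entries. The whole grid therefore acts by the map induced by the composite of these linear maps. Its matrix entries are the minors of the composite.
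\end{proof}

Single paths are easy to count, with or without the free-fermion condition. For a row $r$ with $a_1^{(r)}=1$, put
\begin{equation}\label{eq:TX}
T_r(z)=b_1^{(r)}+\frac{c_1^{(r)}c_2^{(r)}z}{1-b_2^{(r)}z},\qquad X_r(z)=\frac{c_2^{(r)}}{1-b_2^{(r)}z},\qquad G^\circ_r=X_r\prod_{s\text{ above }r}T_s.
\end{equation}
A path that crosses row $r$ while moving $k$ columns to the right has weight $[z^k]T_r$. Hence the paths in a rectangular grid that start at the top, with $k$ columns to their right, and leave at the right end of row $r$ have total weight $[z^k]G_r^\circ$. For free-fermionic weights,
\[
T_r=\frac{b_1^{(r)}+a_2^{(r)}z}{1-b_2^{(r)}z}.
\]
For a set $I=\{I_1>\cdots>I_n\}$ of nonnegative integers and power series $F_1,\ldots,F_n$, we write
\[
\langle F_1,\ldots,F_n\rangle_I=\det\big([z^{I_{n+1-p}}]F_q\big)_{1\le p,q\le n}.
\]

\section{Evaluating the nested partition functions}\label{sec:nested}

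Use the symmetric weights, let $N$ be the number of rows, and put
\[
u_r=\frac{b_2^{(r)}}{i\,a_1^{(r)}},\qquad \omega=\prod_r a_1^{(r)},\qquad H(y)=\prod_r\frac1{1-u_ry}=\sum_k h_ky^k.
\]
The products run over all $N$ rows. The universal characters \cite{kt} in the variables $u_r$ are
\begin{align*}
sp_\mu&=\tfrac12\det(h_{\mu_p-p+q}+h_{\mu_p-p-q+2}),\\
so_\mu&=\det(h_{\mu_p-p+q}+h_{\mu_p-p-q+1}),\\
o_\mu&=\det(h_{\mu_p-p+q}-h_{\mu_p-p-q}).
\end{align*}
Each equals $1$ at $\mu=0$ and is unchanged when a zero part is appended to $\mu$.

\begin{theorem}\label{thm:nested}
With the symmetric weights,
\[
\ZZ(\fM^{\mu+\delta})=i^{|\mu|}\,\omega^{\mu_1}\,\ZZ(\fM^\delta)\,\psi_\mu,
\]
where $\psi_\mu$ is given by the following table.
\[
\begin{array}{c|cccccc}
\fM&\fB&\fB_*&\fC&\fC_*&\fD&\mathfrak{BC}\\ \hline
N&2n&2n+1&2n+1&2n&2n&2n-1\\
\psi_\mu&so_\mu&o_\mu&so_\mu&sp_\mu&o_\mu&sp_\mu
\end{array}
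\]
\end{theorem}

The factor $\ZZ(\fM^\delta)$ is the product computed in \cite[Proposition~4.6]{bs}; the proof below does not use its value. We need two lemmas.

\begin{lemma}\label{le:normalize}
It suffices to prove Theorem~\ref{thm:nested} when $a_1^{(r)}=a_2^{(r)}=1$ for all $r$.
\end{lemma}

\begin{proof}
Suppose a row has $M$ vertices, $k$ occupied top edges and $k'$ occupied bottom edges. Divide the weight of each vertex by $a_1$ if its top edge is empty, and by $a_2$ if its bottom edge is occupied. This gives symmetric weights with $a_1=a_2=1$ and the same $u_r$, and it removes a factor $a_1^{M-k}a_2^{k'}$ from the row. Rows $j$ and $\bar j$ together lose
\[
\big(a_1^{(j)}\big)^{M_j-(k_j-k'_{\bar j})}\big(a_1^{(\bar j)}\big)^{M_{\bar j}+(k'_j-k_{\bar j})}.
\]
Paths are conserved, and exactly one leaves at each bend. So the two differences in the exponents depend only on $j$, $n$ and the family. A central row loses $a_1^{M-(k-k')}$. Here $k-k'$ is also fixed, except in the family $\fC$, where it is $1$ when the corner is occupied and $0$ otherwise. That dependence is absorbed by replacing $L$ with $L/a_1^{(0)}=1+u_0$. Every $M$ is $\lambda_1$ plus a constant, so the total factor removed is $\omega^{\mu_1}$ times a monomial independent of $\mu$ and of the state.
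\end{proof}

Let $V_d^\pm$ be the space of polynomials $P(y)$ of degree at most $d$ with $y^dP(1/y)=\pm P(y)$. An element of $V_d^\pm$ that vanishes at $y=0$ lies in $yV_{d-2}^\pm$.

\begin{lemma}\label{le:pal}
Let $(V,\psi)$ be one of $(V_{2n-2}^+,sp)$, $(V_{2n-1}^+,so)$ and $(V_{2n}^-,o)$. If $F_1,\ldots,F_n\in HV$, then $\det([y^{\mu_p+n-p}]F_q)=C\psi_\mu$ with $C$ independent of $\mu$.
\end{lemma}

\begin{proof}
In each case $V=V_d^\pm$ has the basis $y^{n-q}\pm y^{d-n+q}$ for $1\le q\le n$, and
\[
[y^{\mu_p+n-p}]\,H\cdot(y^{n-q}\pm y^{d-n+q})=h_{\mu_p-p+q}\pm h_{\mu_p-p-q+2n-d}.
\]
Expressing the $F_q/H$ in this basis multiplies the determinant by a constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Normalize as in Lemma~\ref{le:normalize}. If there is a half column, complete it to a full column. Give the new vertices in rows $1,\ldots,n$ the free-fermionic weights $a_1=b_1=b_2=1$, $a_2=-1$, $c_1=c_2=0$. In the family $\fC$, replace the corner by a vertex with $a_1=1$, $c_1=L$ and all other weights $0$. These changes preserve the partition function, except that in $\fD$ each path leaving through an unbarred row acquires a factor $-1$. We compensate by taking $U^{(j)}=-1$ in that family.

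Let $[z^{k-1}]G_r$ be the weight of a single path from the top of column $k\geq1$ to the right end of row $r$. Fix the bends and apply Lemma~\ref{le:det}. For $j<k$, the occupied end belonging to $j$ lies below the one belonging to $k$ exactly when it is in row $\bar j$. Summing over the bends by multilinearity therefore gives
\begin{equation}\label{eq:nesteddet}
\ZZ(\fM^\lambda)=\langle F_1,\ldots,F_n\rangle_{\{\lambda_p-1\}},\qquad F_j=U^{(j)}G_j+(-1)^{n-j}D^{(j)}G_{\bar j},
\end{equation}
except that $F_n=G_n$ in $\mathfrak{BC}$. Put $y=iz$. Since $[z^k]=i^k[y^k]$, this change of variable accounts for the factor $i^{|\mu|}$. It remains to bring \eqref{eq:nesteddet} to the form in Lemma~\ref{le:pal}.

We have $X_r=1/(1-u_ry)$ and $T_r=-i(y-u_{\bar r})X_r$. Define
\[
A_j=\prod_{s=1}^j(y-u_{\bar s})(1-u_{\bar s}y)\in V_{2j}^+,\qquad P_j=\prod_r(1-u_ry),\qquad P_j^*=\prod_r(y-u_r),
\]
where $r$ runs over the $N+1-2j$ rows that are below row $j$ and not below row $\bar j$. Thus $P_j^*=y^{N+1-2j}P_j(1/y)$. With $\eta_j=(-i)^{j-1}$ and $\theta=(-i)^{N+1-2n}$, formula \eqref{eq:TX} becomes
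\begin{equation}\label{eq:Gcirc}
G_j^\circ=\eta_jHA_{j-1}P_j,\qquad (-1)^{n-j}G_{\bar j}^\circ=\theta\,\eta_jHA_{j-1}P_j^*.
\end{equation}
Note that
\[
A_{j-1}(P_j\pm P_j^*)\in V_{N-1}^\pm,\qquad A_{j-1}(yP_j\pm P_j^*)\in V_N^\pm.
\]

\smallskip\noindent\textbf{Case 1:} $\fB$, $\fB_*$ and $\mathfrak{BC}$. Here $G_r=G_r^\circ$, and $D^{(j)}\theta$ equals $1$, $-1$ and $1$ respectively. By \eqref{eq:Gcirc}, the $F_j$ lie in $HV_{2n-1}^+$, $HV_{2n}^-$ and $HV_{2n-2}^+$ respectively. This includes $F_n=\eta_nHA_{n-1}$ in $\mathfrak{BC}$.

\smallskip
For the remaining families, put
\[
\Pi=T_1\cdots T_n,\qquad S_j=X_{\bar j}\prod_{s=j+1}^nT_{\bar s},\qquad \gamma_j=S_j(0).
\]
Then $\gamma_n=1$. The series $(-i)^nHA_n$ equals $\Pi$ in $\fC_*$ and $\fD$, and it equals $\Pi X_0$ in $\fC$. Below, $C_j$ denotes a quantity independent of $y$.

\smallskip\noindent\textbf{Case 2:} $\fC_*$. We have $G_j=G_j^\circ$. A path entering row $\bar n$ in column $m\ge1$ goes on to the end of row $\bar j$ with weight $[z^m]S_j$. So $zG_{\bar j}=\Pi(S_j-\gamma_j)=G_{\bar j}^\circ-\gamma_j\Pi$. Since $i\theta=1$,
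\[
yF_j=H\big(\eta_jA_{j-1}(yP_j+P_j^*)+C_jA_n\big)\in HV_{2n}^+.
\]
The left side vanishes at $y=0$, so $F_j\in HV_{2n-2}^+$.

\smallskip\noindent\textbf{Case 3:} $\fC$. Again $G_j=G_j^\circ$. A path to row $\bar j$ either crosses row $0$ or turns the corner, so
\[
G_{\bar j}=z^{-1}\Pi T_0(S_j-\gamma_j)+(1+u_0)\gamma_j\Pi X_0.
\]
This simplifies to $yG_{\bar j}=iG_{\bar j}^\circ+u_0\gamma_j(1+y)\Pi X_0$. Since $iD^{(j)}\theta=1$,
\[
yF_j=H\big(\eta_jA_{j-1}(yP_j+P_j^*)+C_j(1+y)A_n\big)\in HV_{2n+1}^+.
\]
Hence $F_j\in HV_{2n-1}^+$.

\smallskip\noindent\textbf{Case 4:} $\fD$. Now $G_j=zG_j^\circ$ and $G_{\bar j}=\Pi(S_j-\gamma_j)+\gamma_j$, where the last term comes from a path starting in column $1$. Put $\gamma_j'=(-1)^{n-j}\gamma_j$. Since $U^{(j)}=-1$ and $\theta=-i$,
\[
F_j=i\eta_jHA_{j-1}(yP_j-P_j^*)+\gamma_j'(1-\Pi),\qquad F_j(0)=\gamma_j'.
\]
For $j<n$, replace $F_j$ by $F_j-\gamma_j'F_n$. This series lies in $HV_{2n}^-$ and vanishes at $0$, so it lies in $yHV_{2n-2}^-$. Expand \eqref{eq:nesteddet} along the row of constant terms, which is present because $\lambda_n=1$. What remains is a determinant of the form in Lemma~\ref{le:pal}, with $n-1$ in place of $n$.

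\smallskip
In every case Lemma~\ref{le:pal} gives $\ZZ(\fM^{\mu+\delta})=i^{|\mu|}C\psi_\mu$. Taking $\mu=0$ identifies $C$.
\end{proof}

\begin{remark*}
The quotient is thus symmetric under all $N!$ permutations of the $u_r$, and not only under the Weyl group. For the deformation weights of \cite{bs} we have $\omega=1$, $u_j=t_jx_j^{-1}$ and $u_{\bar j}=t_jx_j$, together with $u_r=t_rx_r$ in a central row $r$. This describes exactly how the quotient depends on the $t_j$.
\end{remark*}

\section{An obstruction for nested ice}\label{sec:nogo}

One might hope to remove the dependence on $t$ by choosing other weights on the same lattices. We show that this is impossible. We take $a_1=1$ in each row, so that empty columns on the left have no effect. Any weights with $a_1\ne0$ can be rescaled to this form.

Let $\mathcal A_\ell=\sum_{w\in W}\sgn(w)\bx^{w\ell}$. Weyl's formula reads $\chi_\mu=\mathcal A_{\mu+\rho}/\Delta_{-1}$, where
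\begin{equation}\label{eq:alt}
\mathcal A_\ell=\begin{cases}\det(x_q^{\ell_p}-x_q^{-\ell_p})&\text{in types $B$ and $C$},\\[3pt]
\frac12\det(x_q^{\ell_p}+x_q^{-\ell_p})+\frac12\det(x_q^{\ell_p}-x_q^{-\ell_p})&\text{in type $D$}.\end{cases}
\end{equation}

\begin{theorem}\label{thm:nogo}
Let $n\ge3$, let $\fM\in\{\fB,\fB_*,\fC,\fC_*,\fD\}$, and let $\Phi$ be of type $B_n$, $C_n$ or $D_n$. Let $K\supseteq\mathbb C$ be a field, with $t\in K$ and $\kappa\in K^\times$. Give rows $j,\bar j$ and their bend any weights in $K(x_j^{1/2})$, and give the central row and corner any weights in $K$, with $a_1^{(r)}=1$ for all $r$. Suppose that there are nonzero $\phi_j\in K(x_j^{1/2})$ such that
\begin{equation}\label{eq:hyp}
\ZZ(\fM^{\mu+\delta})=\kappa^{|\mu|}\,\phi_1\cdots\phi_n\,\Delta_t\,\chi_\mu
\end{equation}
for all partitions $\mu$ with at most two parts. Then $t=-1$.
\end{theorem}

\begin{proof}
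Call a function \emph{split} if it is an element of $K(x_1^{1/2})$ times a function of the other variables. Put
\[
\Theta_1=\prod_{k=2}^n\frac{(1+tx_1^{-1}x_k)(1+tx_1^{-1}x_k^{-1})}{(1-x_1^{-1}x_k)(1-x_1^{-1}x_k^{-1})}.
\]
If $t\neq-1$, then $\Theta_1$ has a pole along $x_1^{1/2}=x_2^{1/2}$, which a split function cannot have. So it suffices to show that $\Theta_1$ is split.

Take $\mu=[m+d,m,0,\ldots,0]$, multiply \eqref{eq:hyp} by $z^d$, and sum over $d\ge0$. On the right, expand \eqref{eq:alt} along its first row; in type $D$ the second determinant vanishes. On the left, cut the lattice just to the left of column $\lambda_2$. A single path crosses the cut. We obtain
\begin{equation}\label{eq:poles}
\sum_rG_r^\circ(z)Z_r(m)=\sum_{j=1}^n\sum_{\pm}\frac{C_j^\pm(m)}{1-\kappa x_j^{\pm1}z}.
\end{equation}
Here $Z_r(m)$ is the partition function of the part to the right of the cut when the path crosses in row $r$, and
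\begin{equation}\label{eq:C1}
C_1^\pm(m)=\phi^\pm\,\Theta_1\,(\kappa x_1^{\pm1})^m\,\kappa^m\chi'_m.
\end{equation}
In \eqref{eq:C1}, $\phi^\pm$ is nonzero, split and independent of $m$, and $\chi'_m$ is the character of rank $n-1$ in $x_2,\ldots,x_n$ with highest weight $[m,0,\ldots,0]$.

The left side of \eqref{eq:poles} can have poles only at the points $1/b_2^{(r)}$, and only rows $1$ and $\bar1$ involve $x_1$. Hence $\{b_2^{(1)},b_2^{(\bar1)}\}=\{\kappa x_1,\kappa x_1^{-1}\}$. Let $Y(m)$ be the partition function of the inner model, formed by deleting rows $1$ and $\bar1$, with top boundary $[m+n-1,n-2,\ldots,1]$. It does not involve $x_1$.

\smallskip\noindent\textbf{Step 1:} $c_1^{(1)}c_2^{(1)}=0$. The pole at $1/b_2^{(\bar1)}$ occurs only in $G_{\bar1}^\circ$. Comparing residues shows that $Z_{\bar1}(m)$ is $(b_2^{(\bar1)})^m\kappa^m\chi_m'$ times a nonzero factor independent of $m$.

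We also compute $Z_{\bar1}(m)$ directly. The bottom row is occupied at its left end and its bottom edges are empty, so all of its vertices are of type $b_2$. Its right end is then occupied, so the right end of row $1$ is empty. The paths of $[n-2,\ldots,1]$ are packed against the right side and cannot move in row $1$. The remaining path moves from column $m+n-1$ to a column $m'+n-1$ with $0\le m'\le m$. Therefore $Z_{\bar1}(m)$ is $(b_2^{(\bar1)})^m\sum_{m'}Y(m')\,[z^{m-m'}]T_1$ times a factor independent of $m$.

Together these two descriptions give
\[
\sum_m\kappa^m\chi'_mz^m=C\,T_1(z)\sum_mY(m)z^m
\]
for some $C$ independent of $z$. The constant term is $1=Cb_1^{(1)}Y(0)$. It follows that $T_1/b_1^{(1)}$ does not involve $x_1$. If $c_1^{(1)}c_2^{(1)}\neq0$, then the ratio of its coefficients of $z^2$ and $z$ is $b_2^{(1)}=\kappa x_1^{\pm1}$, a contradiction.

\smallskip\noindent\textbf{Step 2:} $\Theta_1$ is split. By Step 1, $T_1$ is constant, so the pole at $1/b_2^{(1)}$ occurs only in $G_1^\circ=X_1$. For the appropriate sign we get
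\[
c_2^{(1)}Z_1(0)=C_1^\pm(0)=\phi^\pm\Theta_1.
\]
In particular $c_2^{(1)}\ne0$, so $c_1^{(1)}=0$. In any state contributing to $Z_1(0)$, row $1$ is therefore occupied along its whole length. Row $\bar1$ then has both ends empty, so it is empty throughout. Thus $Z_1(0)$ is $U^{(1)}Y(0)$ times a power of $a_2^{(1)}$. This is split, and hence so is $\Theta_1$.
\end{proof}

\section{Recovering the Casselman-Shalika formula}\label{sec:tok}

We now turn to signed ice, with an independent parameter $t_j$ in each pair of rows. The deformed denominators are
\begin{gather*}
\Delta_t^D=\prod_{j<k}x_j(1+t_jx_j^{-1}x_k)(1+t_jx_j^{-1}x_k^{-1}),\\
\Delta_t^B=\Delta_t^D\prod_j(x_j^{1/2}+t_jx_j^{-1/2}),\qquad
\Delta_t^C=\Delta_t^D\prod_j(x_j+t_jx_j^{-1}).
\end{gather*}
When all $t_j$ equal $t$, these are the products in \eqref{eq:tok}.

\begin{theorem}\label{thm:tok}
In each of the types $B_n$, $C_n$ and $D_n$, and for every dominant weight $\mu$,
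\[
\ZZ(\fS^{\mu+\rho})=\Delta_t\,\chi_\mu.
\]
\end{theorem}

Consider one pair of rows, with parameters $x$ and $t$, and put $Q=(1-xz)(1-x^{-1}z)$. By \eqref{eq:TX}, a single path crosses the pair with generating function
\[
R=\frac{(t+xz)(1+tx^{-1}z)}{Q}.
\]
The point of the construction is that $R$ does not depend on the sign $\epsilon$ of the pair. The generating functions for leaving through the upper row and through the lower row do depend on $\epsilon$. They are, respectively, $f^\epsilon$ and $g^\epsilon$, where
\[
f^+=\frac{1-x^{-1}z}{Q},\qquad f^-=\frac{1-xz}{Q},\qquad g^+=\frac{t+xz}{Q},\qquad g^-=\frac{1+tx^{-1}z}{Q}.
\]
A subscript $j$ will indicate that $(x,t)=(x_j,t_j)$. Put $\Theta=\Delta_t^D/\Delta_{-1}^D$.

\begin{lemma}\label{le:key}
Let $F_j=\beta_j\,\varphi(z)/Q_j$, where $\varphi$ is a polynomial independent of $j$ and the $\beta_j$ are independent of $z$. Then
\[
\langle F_1,\,R_1F_2,\,\ldots,\,R_1\cdots R_{n-1}F_n\rangle_I=\Theta\,\det\big([z^{I_p}]F_q\big).
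\]
\end{lemma}

\begin{proof}
By multilinearity we may take $\beta_j=1$. Put $\zeta=z+z^{-1}$ and $\xi_j=x_j+x_j^{-1}$. Then
\[
Q_j=z(\zeta-\xi_j),\qquad R_j=\frac{t_j\zeta+x_j+t_j^2x_j^{-1}}{\zeta-\xi_j}.
\]
As a function of $\zeta$, the product $R_1\cdots R_{k-1}/(\zeta-\xi_k)$ vanishes at infinity and has simple poles at $\xi_1,\ldots,\xi_k$. Its partial fraction expansion shows that $R_1\cdots R_{k-1}F_k$ is a linear combination of $F_1,\ldots,F_k$ in which the coefficient of $F_k$ is
\[
\prod_{j<k}R_j\big|_{\zeta=\xi_k}=\prod_{j<k}\frac{x_j(1+t_jx_j^{-1}x_k)(1+t_jx_j^{-1}x_k^{-1})}{\xi_k-\xi_j}.
\]
The change of basis is triangular, and $\prod_{j<k}(\xi_j-\xi_k)=\Delta_{-1}^D$. So the left side is $(-1)^{\binom n2}\Theta\langle F_1,\ldots,F_n\rangle_I$. Reversing the rows of the determinant removes the sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tok}, except in type $D$ with $\ell$ integral]
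Let $I_p$ be the number of columns to the right of column $|\ell_p|$. Thus $I_p$ is $|\ell_p|-1$ or $|\ell_p|-\frac12$. Exactly one path leaves through each pair of rows. If the signs and bends are fixed, Lemma~\ref{le:det} evaluates the grid as $\langle F_1,R_1F_2,\ldots\rangle_I$, where $F_j$ is $f_j^{\epsilon_j}$ or $g_j^{\epsilon_j}$ according to the row used.

In types $B$ and $C$, sum over signs and bends by multilinearity. This replaces $F_j$ by the combination prescribed by the relevant line of Table~\ref{tab:BC}:
\begin{align*}
xf^++x^{-1}g^+&=(x+tx^{-1})/Q,\\
x^{-1/2}g^++x^{1/2}g^-&=(x^{1/2}+tx^{-1/2})(1+z)/Q,\\
(x+t)f^++x^{-1}g^++g^-&=(x^{1/2}+tx^{-1/2})(x^{1/2}+x^{-1/2})/Q.
\end{align*}
Since $[z^{k-1}]Q^{-1}=(x^k-x^{-k})/(x-x^{-1})$, the coefficient of $z^{I_p}$ in each of these is
\[
\frac{x^a+tx^{-a}}{x^a-x^{-a}}\,(x^{\ell_p}-x^{-\ell_p}),
\]
with $a=1$ in type $C$ and $a=\frac12$ in type $B$. Lemma~\ref{le:key} and \eqref{eq:alt} now give $\ZZ(\fS^\ell)=(\Delta_t/\Delta_{-1})\mathcal A_\ell=\Delta_t\chi_\mu$.

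In type $D$ with $\ell$ half-integral, every bend is of type I, and the line through the bends imposes the condition $\epsilon_1\cdots\epsilon_n=\sigma_0$. The indicator function of this condition is $\frac12(1+\sigma_0\epsilon_1\cdots\epsilon_n)$. Hence
\[
\ZZ(\fS^\ell)=\tfrac12\langle F_1^+,R_1F_2^+,\ldots\rangle_I+\tfrac{\sigma_0}2\langle F_1^-,R_1F_2^-,\ldots\rangle_I,
\]
where
\[
F^\pm=x^{1/2}f^+\pm x^{-1/2}f^-=(x^{1/2}\pm x^{-1/2})(1\mp z)/Q.
\]
We have $[z^{I_p}]F^\pm=x^{|\ell_p|}\pm x^{-|\ell_p|}$. So Lemma~\ref{le:key} and \eqref{eq:alt} give $\ZZ(\fS^\ell)=\Theta\mathcal A_\ell=\Delta_t^D\chi_\mu$.
\end{proof}

In the remaining case an entry of $\ell$ may be zero. The label $\sigma=0$ should be thought of as a path occupying an extra column $0$.

\begin{proof}[Proof of Theorem~\ref{thm:tok} in type $D$ with $\ell$ integral]
Encode $\ell$ by the set $I=\{|\ell_1|,\ldots,|\ell_n|\}$ and the label $\sigma=\sgn\ell_n$, so that $\sigma=0$ exactly when $0\in I$. Put
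\[
e=f^++f^--1=\frac{1-z^2}{Q},\qquad o=f^+-f^-=\frac{(x-x^{-1})z}{Q},
\]
and define $E_I=\langle e_1,R_1e_2,\ldots\rangle_I$ and $O_I=\langle o_1,R_1o_2,\ldots\rangle_I$. For $k>0$ the coefficients of $z^k$ in $e$ and $o$ are $x^k\pm x^{-k}$, and the constant terms are $1$ and $0$. In particular $O_I=0$ if $0\in I$. By Lemma~\ref{le:key} and \eqref{eq:alt}, the desired value $\Delta_t^D\chi_\mu=\Theta\mathcal A_\ell$ equals
\[
Y(I,\sigma):=\begin{cases}\frac12(E_I+\sigma O_I)&\text{if }0\notin I,\\ E_I&\text{if }0\in I.\end{cases}
\]

We prove that $\ZZ(\fS^\ell)=Y(I,\sigma)$ by induction on $n$. For $n=0$ we have $E_\emptyset=O_\emptyset=1$, so $Y(\emptyset,+)=1$ and $Y(\emptyset,-)=0$. This is the boundary condition $\sigma_n=+$.

For $n\ge1$, drop the subscript $1$, and let a prime on $E$, $O$ or $Y$ refer to the pairs $2,\ldots,n$. For a set $J=\{J_1>\cdots>J_{n-1}\}$ of nonnegative integers and a power series $F$, put
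\[
\tau_{IJ}(F)=\langle F,\,Rz^{J_{n-1}},\,\ldots,\,Rz^{J_1}\rangle_I.
\]
By multilinearity,
\begin{equation}\label{eq:rec}
E_I=\sum_J\tau_{IJ}(e)E'_J,\qquad O_I=\sum_J\tau_{IJ}(o)O'_J.
\end{equation}
By Lemma~\ref{le:det}, $\tau_{IJ}(f^\epsilon)$ is the partition function of one pair of rows of sign $\epsilon$, extended by an ordinary column $0$, with top boundary $I$, bottom boundary $J$, and only the upper right end occupied.

In a state of $\fS^\ell$, let $J$ consist of the columns occupied just below the first pair, together with $0$ if $\sigma_1=0$. By Table~\ref{tab:D}, $J$ has $n-1$ elements. We show that, for each $J$, the states with this $J$ contribute the same amount to $\ZZ(\fS^\ell)$ as the terms indexed by $J$ in \eqref{eq:rec} contribute to $Y(I,\sigma)$. By induction, the rows below the first pair contribute $Y'(J,\sigma_1)$. There is one case for each type of bend.

\smallskip\noindent\textbf{Case I:} $0\notin I$ and $0\notin J$. Constants do not affect $\langle\,\cdot\,\rangle_I$, so $\tau_{IJ}(1)=0$. The contribution to $Y(I,\sigma)$ is therefore
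\[
\tfrac12\tau_{IJ}(f^++f^-)E'_J+\tfrac\sigma2\tau_{IJ}(f^+-f^-)O'_J=\sum_{\epsilon=\pm}\tau_{IJ}(f^\epsilon)\,Y'(J,\sigma\epsilon).
\]
In $\tau_{IJ}(f^\epsilon)$, column $0$ must have a $b_2$ vertex above an $a_1$ vertex. These have total weight $x^\epsilon$, and only the upper row is occupied to their left. This is a bend of type I.

\smallskip\noindent\textbf{Case II:} $0\notin I$ and $0\in J$. Now $R$ is one of the arguments of the bracket, and
\[
R-t=(1+t)(x+tx^{-1})\,z/Q
\]
is proportional to $o$. Constants again have no effect, so $\tau_{IJ}(o)=0$ and $\tau_{IJ}(f^+)=\tau_{IJ}(f^-)$. The contribution is
\[
\tfrac12\tau_{IJ}(e)E'_J=\tau_{IJ}(f^\sigma)\,Y'(J,0).
\]
Column $0$ must have a $b_2$ vertex above a $c_1$ vertex. These have total weight $x^\sigma(1+t)x^{-\sigma}=1+t$, and both rows are occupied to their left. This is a bend of type II.

\smallskip\noindent\textbf{Case III:} $0\in I$ and $0\notin J$. Only the first argument of the bracket can have a nonzero constant term, and $e(0)=f^\pm(0)=1$. Expanding along the row of constant terms gives $\tau_{IJ}(e)=\tau_{IJ}(f^+)=\tau_{IJ}(f^-)$. Since $E'_J=Y'(J,+)+Y'(J,-)$, the contribution is
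\[
\tau_{IJ}(e)E'_J=\sum_{\epsilon=\pm}\tau_{IJ}(f^\epsilon)\,Y'(J,\epsilon).
\]
Column $0$ must have a $c_2$ vertex above an $a_1$ vertex. These have total weight $1$, and neither row is occupied to their left. This is a bend of type III.

\smallskip\noindent\textbf{Case IV:} $0\in I$ and $0\in J$. The first two arguments of the bracket are $e$ and $R$. Replace the second by
\[
R-te=z\,\frac{x+t^2x^{-1}+2tz}{Q}=z\,(tx^{-1}g^++xg^-).
\]
Now only $e$ has a nonzero constant term. Let $I^-$ and $J^-$ be obtained from $I$ and $J$ by deleting $0$ and subtracting $1$ from the other elements. Expanding along the row of constant terms gives
\[
\tau_{IJ}(e)E'_J=\big(tx^{-1}\tau_{I^-J^-}(g^+)+x\,\tau_{I^-J^-}(g^-)\big)\,Y'(J,0).
\]
By Lemma~\ref{le:det}, $\tau_{I^-J^-}(g^\epsilon)$ is the partition function of the first pair of rows on the columns $\ge1$, with sign $\epsilon$ and only the lower right end occupied. The two coefficients are the weights of the two bends of type IV.

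\smallskip
Summing over $J$ completes the induction.
\end{proof}

\begin{remark*}
Summing over signs is what keeps the weights polynomial. For instance, in type $B$ with $\ell$ half-integral, one could use only $\epsilon=+$ and solve for two bend weights giving the same series $F_j$. The weight of the lower bend would then be $(x^{1/2}+tx^{-1/2})(1+x)/(t+x^2)$.
\end{remark*}

\section{Specializations of the Tokuyama formula}

Set every $t_j$ equal to $t$. At $t=-1/q$, Theorem~\ref{thm:tok} gives the expression in the Casselman-Shalika formula. The two other classical specializations hold state by state.

\begin{corollary}\label{cor:spec}
Consider the states of $\fS^{\mu+\rho}$ that have nonzero weight.
\begin{enumerate}
\item[(a)] At $t=0$ each has weight $\bx^{\rho+\nu}$ for some weight $\nu$ of the representation. The number of states with a given $\nu$ is the multiplicity of $\nu$.
\item[(b)] At $t=-1$, unless $\mu$ is a spin weight of type $B$, they are in bijection with the Weyl group. The state corresponding to $w$ has weight $\sgn(w)\,\bx^{w(\mu+\rho)}$.
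\end{enumerate}
\end{corollary}

\begin{proof}
At $t=0$ every nonzero Boltzmann weight is a monomial with coefficient $1$, and $\ZZ(\fS^{\mu+\rho})=\bx^\rho\chi_\mu$. This proves (a).

At $t=-1$ the $c_1$ vertices and the bends of type II have weight $0$. In the cases covered by (b), every other nonzero weight is a monomial up to sign. Without $c_1$ vertices, a row contains one $c_2$ vertex if its right end is occupied, and none otherwise. Once the signs and bends are fixed, a state is therefore an arbitrary bijection between the occupied right ends and the occupied top edges.

In types $B$ and $C$ there are two choices at each bend, which gives $2^nn!$ states. In type $D$ the signs satisfy one parity condition. If $\ell_n\neq0$, all bends are of type I and there are $2^{n-1}n!$ states. If $\ell_n=0$, there are $n$ positions for the unique bend of type III and $(n-1)!$ bijections, which gives the same number.

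So in each case there are $|W|$ states, each weighted by a signed monomial. By Theorem~\ref{thm:tok} their sum is $\mathcal A_{\mu+\rho}$, which has $|W|$ distinct monomials. The two sums must therefore agree term by term.
\end{proof}

\end{document}
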